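\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\title[Classifying maps with continuous path lifting]{A short proof of the classification of maps with continuous path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\tXh}{\widetilde{X}_{H}}
\newcommand{\txh}{\tilde{x}_{H}}
\newcommand{\pxxo}{P(X,x_0)}
\newcommand{\pionex}{\pi_{1}(X,x_0)}

\begin{document}

\begin{abstract}
A map is said to have the ``continuous path-covering property'' when it induces homeomorphisms of based path spaces. Brazas and Mitra proved that, over a path-connected Hausdorff space $X$, the weak equivalence classes of such maps correspond to the conjugacy classes of subgroups $H\leq\pi_1(X,x_0)$ for which $\pi_1(X,x_0)/H$ is totally path disconnected. We give a short, self-contained proof of this theorem, including its refinement to a classification up to homeomorphism. We first show that a map $E\to X$ has the property exactly when there is a map $P(X,x_0)\to E$ satisfying two identities. Beyond the definition of the homotopy groups, the proof uses only the exponential law and elementary properties of quotient maps.
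\end{abstract}

\maketitle

\section{Introduction}

Much of covering space theory depends only on lifting properties and survives when local triviality is dropped. Spanier's account of fibrations with unique path lifting \cite[Chapter 2]{Spanier66} is the classical example. In this spirit, Brazas and Mitra \cite{BM} study the maps $p:E\to X$ with the \textit{continuous path-covering property}: for every $e\in E$, composition with $p$ is a homeomorphism $P(E,e)\to P(X,p(e))$ of based path spaces in the compact-open topology. Their main theorem classifies these maps by means of the quotient topology on the fundamental group. The purpose of this paper is to give a simpler proof of that theorem.

Continuous lifting of paths appeared earlier in Brazas's definition of semicoverings \cite{Brsemi}. The closest precursor of \cite{BM} is his theory of $\mathbf{Fan}$-coverings \cite{Brazcat}. He shows there that the total space of such a covering is a quotient $\tXh$ of the based path space, and that $\tXh\to X$ is such a covering exactly when it has unique path lifting. Fischer and Garcia \cite{FG} study unique path lifting for the same set with the topology used by Spanier. For locally path-connected, semilocally simply connected spaces, Pave\v{s}i\'{c} \cite{Pav} gives a short proof that the quotient construction yields the universal covering space.

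To state the theorem, let $p_1:E_1\to X$ and $p_2:E_2\to X$ have the continuous path-covering property. As in \cite{BM}, base spaces and total spaces are always non-empty and path connected. The two maps are \textit{equivalent} if $p_2\circ h=p_1$ for some homeomorphism $h:E_1\to E_2$. A \textit{simple weak equivalence} between them is a commutative diagram
\[\xymatrix{
E_1 \ar[dr]_-{p_1} & E_3 \ar[l]_-{f_1} \ar[d]^-{p_3} \ar[r]^-{f_2} & E_2 \ar[dl]^-{p_2}\\ & X
}\]
in which $f_1,f_2$ are bijective weak homotopy equivalences and $p_3$ has the continuous path-covering property. Such diagrams generate the relation of \textit{weak equivalence}. We write $ev_1$ for evaluation of paths at their endpoints.

\begin{theorem}[{Brazas--Mitra \cite[Theorem 1.2]{BM}}]\label{main}
Let $X$ be a path-connected Hausdorff space, $x_0\in X$, and $H\leq\pionex$. Then $H=p_{\#}(\pi_1(E,e_0))$ for some map $p:(E,e_0)\to(X,x_0)$ with the continuous path-covering property if and only if $\pionex/H$ is totally path disconnected. In this case, $H$ determines $p$ up to weak equivalence. Furthermore,
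\begin{enumerate}
\item $H$ determines $p$ up to equivalence if $ev_1:P(E,e_0)\to E$ is required to be a quotient map,
\item every weak equivalence class of maps over $X$ with the continuous path-covering property has a member that meets this requirement.
\end{enumerate}
\end{theorem}

The only earlier proof that we know of is the original one, which draws on a good deal of general theory. To prove uniqueness, Brazas and Mitra retopologize each total space, test the new topology with directed arc-fans, and compare the resulting spaces by a lifting criterion. To see that the change of topology is a weak homotopy equivalence, they lift maps from cones, pass to free path spaces, deduce that their maps are Serre fibrations, and apply the long exact sequence. To prove existence, they construct a quotient map between pullbacks over the graph of a path.

In Section \ref{sectiontransport}, we replace this theory by one criterion: $p$ has the continuous path-covering property if and only if there is a map $\lambda:\pxxo\to E$ with
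\[p(\lambda(\alpha))=\alpha(1)\qquad\text{and}\qquad\lambda(p\circ\gamma)=\gamma(1)\]
for all based paths $\alpha$ in $X$ and $\gamma$ in $E$. In Section \ref{sectionexistence}, we prove existence by checking these identities for the quotient map $\pxxo\to\tXh$. Proving existence first makes uniqueness nearly formal, as we show in Section \ref{sectionclassification}. Indeed, $\lambda$ descends to a continuous bijection $\tXh\to E$, and the path spaces of both are copies of $\pxxo$. This bijection therefore induces a homeomorphism of loop spaces, which accounts for all homotopy groups at once.

Several ingredients are borrowed. The set $\tXh$ and the use of initial segments to lift paths are classical \cite[Section 2.5]{Spanier66}. The map $\lambda$ is a based, endpoint version of Hurewicz's lifting function (see \cite[Theorem 2.7.8]{Spanier66}), and it is used in \cite[Theorem 5.4]{BM} as we use it in Corollary \ref{necessity}. In Lemma \ref{keylemma}, we keep the idea of sliding a lift back to a path of cosets, which appears in \cite[Theorem 6.11]{BM} and \cite[Proposition 2.4]{FG}. To prove that this path is continuous, we combine two known devices. One is to represent a partial map with closed domain by adjoining a point to the target, as in Booth and Brown \cite{BB}. The other is the passage to function spaces from the usual proof of Whitehead's theorem on products of quotient maps. We carry out both directly, and no result about generalized coverings or fibrations is assumed in the proof of Theorem \ref{main}.

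The last two sections are not part of the proof. Section \ref{sectionfibrations} recovers the comparison with fibrations from our criterion, and Section \ref{sectiondiagram} sets the two proofs side by side.

\section{Notation and Preliminaries}\label{sectionprelims}

\subsection{Path Spaces}

Maps are continuous, and no separation axiom is assumed unless stated. Let $I=[0,1]$ and give $Y^I$ the compact-open topology. Its subspaces of paths starting at $y$ and of loops at $y$ are $P(Y,y)$ and $\Omega(Y,y)$. A based map $f$ induces maps $P(f)$ and $\Omega(f)$ by composition. We write $c_y$ for a constant path, $\alpha\cdot\beta$ for concatenation, $\alpha^-$ for the reverse of $\alpha$, and $\alpha_t$ for the initial segment $\alpha_t(s)=\alpha(st)$. A space is \textit{totally path disconnected} if all paths in it are constant.

The \textit{exponential law} \cite[Proposition A.14]{Hatcher} says that, for arbitrary spaces $Y$ and $Z$, a function $u:Z\to Y^I$ is continuous if and only if $(z,t)\mapsto u(z)(t)$ is continuous on $Z\times I$. It follows that evaluation, reversal, concatenation, and $(\alpha,t)\mapsto\alpha_t$ are continuous, and that a path-homotopy is a path in $P(Y,y)$ along which $ev_1$ is constant.

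If a composition $g\circ h$ of maps is quotient, then so is $g$. In particular, for path-connected $Y$, whether $ev_1:P(Y,y)\to Y$ is quotient does not depend on $y$: this map factors through $ev_1:P(Y,y')\to Y$ by prefixing a path from $y'$ to $y$.

\subsection{Topologized Homotopy Groups}

We topologize $\pi_n(Y,y)$, the set of path components of the iterated loop space $\Omega^n(Y,y)$, as a quotient of that space. For $H\leq\pionex$, the space $\pionex/H$ of cosets $H[\alpha]$ is a quotient of $\pionex$ and hence of $\Omega(X,x_0)$. A based map $p:(E,e_0)\to(X,x_0)$ \textit{corresponds to} $H$ if $p_\#(\pi_1(E,e_0))=H$.

\subsection{The Quotient Construction}

For $\alpha,\beta\in\pxxo$, write $\alpha\sim_H\beta$ if $\alpha(1)=\beta(1)$ and $[\alpha\cdot\beta^-]\in H$. For loops, this says that $H[\alpha]=H[\beta]$. Let $\tXh$ be the quotient space of $\pxxo$ by this equivalence relation, with quotient map $q_H$ and basepoint $\txh=q_H(c_{x_0})$. Endpoint evaluation descends to a map
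\[p_H:(\tXh,\txh)\to(X,x_0),\qquad p_H(q_H(\alpha))=\alpha(1).\]
The space $\tXh$ is path connected, since $t\mapsto q_H(\alpha_t)$ joins $\txh$ to $q_H(\alpha)$.

\section{Maps with continuous transport}\label{sectiontransport}

\begin{definition}
A \textit{transport map} for $p:(E,e_0)\to(X,x_0)$ is a continuous function $\lambda:\pxxo\to E$ such that
\begin{enumerate}
\item[(T1)] $p(\lambda(\alpha))=\alpha(1)$ for all $\alpha\in\pxxo$,
\item[(T2)] $\lambda(p\circ\gamma)=\gamma(1)$ for all $\gamma\in P(E,e_0)$.
\end{enumerate}
\end{definition}

Although a transport map refers to one basepoint, it controls lifting at all of them.

\begin{lemma}\label{criterion}
A map $p:(E,e_0)\to(X,x_0)$ has the continuous path-covering property if and only if it admits a transport map.
\end{lemma}

\begin{proof}
If $P(p):P(E,e_0)\to\pxxo$ is a homeomorphism, take $\lambda=ev_1\circ P(p)^{-1}$. Conversely, let $\lambda$ be a transport map and $e\in E$. Choose a path $\delta$ from $e_0$ to $e$ and define
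\[L:P(X,p(e))\to E^I,\qquad L(\alpha)(t)=\lambda((p\circ\delta)\cdot\alpha_t).\]
Then $L$ is continuous by the exponential law, and $p\circ L(\alpha)=\alpha$ by (T1). By (T2),
\[L(\alpha)(0)=\lambda(p\circ(\delta\cdot c_e))=e\quad\text{and}\quad L(p\circ\gamma)(t)=\lambda(p\circ(\delta\cdot\gamma_t))=\gamma(t)\]
for all $\gamma\in P(E,e)$. Thus $L$ is a continuous inverse of $P(p):P(E,e)\to P(X,p(e))$.
\end{proof}

\begin{lemma}\label{fibers}
Suppose $p:(E,e_0)\to(X,x_0)$ corresponds to $H$ and has a transport map $\lambda$. Then the fibers of $p$ are totally path disconnected, and $\lambda(\alpha)=\lambda(\beta)$ if and only if $\alpha\sim_H\beta$.
\end{lemma}

\begin{proof}
By Lemma \ref{criterion}, paths lift uniquely from each starting point. A path in a fiber is a lift of a constant path and so is constant.

Let $\wt\alpha,\wt\beta\in P(E,e_0)$ be the lifts of $\alpha,\beta$. By (T2), they end at $\lambda(\alpha)$ and $\lambda(\beta)$. If these points agree, then $\wt\alpha\cdot\wt\beta^-$ is a loop over $\alpha\cdot\beta^-$, so $\alpha\sim_H\beta$. Conversely, if $\alpha\sim_H\beta$, then $\alpha$ is path-homotopic to $(p\circ\delta)\cdot\beta=p\circ(\delta\cdot\wt\beta)$ for some loop $\delta$ at $e_0$. View the homotopy as a path in $\pxxo$. By (T1), its image under $\lambda$ is a path in a fiber of $p$ and is therefore constant. Hence $\lambda(\alpha)=\lambda(p\circ(\delta\cdot\wt\beta))=\wt\beta(1)=\lambda(\beta)$.
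\end{proof}

\begin{corollary}\label{necessity}
If $p:(E,e_0)\to(X,x_0)$ has the continuous path-covering property and corresponds to $H$, then $\pionex/H$ is totally path disconnected.
\end{corollary}

\begin{proof}
By Lemma \ref{fibers}, the restriction of a transport map to $\Omega(X,x_0)$ descends to a continuous injection of $\pionex/H$ into the totally path-disconnected space $p^{-1}(x_0)$.
\end{proof}

\section{Realizing subgroups of the fundamental group}\label{sectionexistence}

\begin{lemma}\label{keylemma}
If $X$ is Hausdorff and $F=\pionex/H$ is totally path disconnected, then $q_H$ is a transport map for $p_H$.
\end{lemma}

\begin{proof}
Identity (T1) is the definition of $p_H$. For (T2), fix $\gamma\in P(\tXh,\txh)$ and set $\alpha=p_H\circ\gamma$. We must show that $\gamma(1)=q_H(\alpha)$.

Let $F^+=F\sqcup\{\ast\}$ be the space whose closed sets are $F^+$ and the closed subsets of $F$. It contains $F$ as a subspace. Define
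\[\Phi:\pxxo\times I\to F^+,\qquad
\Phi(\beta,t)=\begin{cases}H[\beta\cdot(\alpha_t)^-]&\text{if }\beta(1)=\alpha(t),\\ \ast&\text{otherwise.}\end{cases}\]
The set $A=\{(\beta,t)\mid\beta(1)=\alpha(t)\}$ is closed because $X$ is Hausdorff, and $\Phi|_A:A\to F$ is continuous. Each closed set $C\subseteq F$ thus has closed preimage $\Phi^{-1}(C)=(\Phi|_A)^{-1}(C)$, so $\Phi$ is continuous.

If $\beta\sim_H\beta'$, then $\Phi(\beta,t)=\Phi(\beta',t)$ for all $t$. Hence the adjoint $\pxxo\to(F^+)^I$ of $\Phi$ descends to a map $u:\tXh\to(F^+)^I$, and
\[g(t)=u(\gamma(t))(t)\]
defines a path in $F^+$. For a given $t$, any $\beta$ with $q_H(\beta)=\gamma(t)$ ends at $\alpha(t)$, so $g(t)=H[\beta\cdot(\alpha_t)^-]$. It follows that $g$ is a path in $F$, and therefore constant. It also follows that $g(t)$ is the trivial coset exactly when $\gamma(t)=q_H(\alpha_t)$. This equality holds at $t=0$, so it holds at $t=1$.
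\end{proof}

\begin{theorem}\label{existence}
If $X$ is Hausdorff and $\pionex/H$ is totally path disconnected, then $p_H$ has the continuous path-covering property and corresponds to $H$. Moreover, $ev_1:P(\tXh,\txh)\to\tXh$ is quotient.
\end{theorem}

\begin{proof}
The first claim follows from Lemmas \ref{keylemma} and \ref{criterion}. Say $p_H$ corresponds to $K$. By Lemma \ref{fibers} with $\lambda=q_H$, the relations $\sim_K$ and $\sim_H$ agree, and comparing the classes of $c_{x_0}$ gives $K=H$. Finally, (T2) expresses $ev_1=q_H\circ P(p_H)$ as a homeomorphism followed by a quotient map.
\end{proof}

\begin{remark}
The Hausdorff hypothesis serves only to make the set $A$ closed. For this, it is enough that every path in $X$ have closed graph, so the generality of \cite[Theorem 6.11]{BM} is retained.
\end{remark}

\section{Classifying maps up to weak equivalence}\label{sectionclassification}

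We now compare an arbitrary map directly with $p_H$.

\begin{lemma}\label{comparison}
Suppose $X$ is Hausdorff and $p:(E,e_0)\to(X,x_0)$ has the continuous path-covering property and corresponds to $H$. Then there is a bijective weak homotopy equivalence $f:(\tXh,\txh)\to(E,e_0)$ with $p\circ f=p_H$. If $ev_1:P(E,e_0)\to E$ is quotient, then $f$ is a homeomorphism.
\end{lemma}

\begin{proof}
Let $\lambda$ be a transport map for $p$. By (T2), it sends $c_{x_0}$ to $e_0$ and is onto, since $E$ is path connected. By Lemma \ref{fibers}, $\lambda=f\circ q_H$ for a based continuous bijection $f:\tXh\to E$, and (T1) gives $p\circ f=p_H$.

By Corollary \ref{necessity} and Theorem \ref{existence}, $p_H$ has the continuous path-covering property. Therefore
\[P(f)=P(p)^{-1}\circ P(p_H):P(\tXh,\txh)\to P(E,e_0)\]
is a homeomorphism. Since $f$ is injective, $f\circ\gamma$ is a loop if and only if $\gamma$ is. Thus $\Omega(f)$ is a homeomorphism, and by iteration so is $\Omega^n(f)$ for all $n\geq1$. Passing to path components, we see that $f$ induces an isomorphism, which is also a homeomorphism, on every $\pi_n$. As both spaces are path connected, $f$ is a weak homotopy equivalence.

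Finally, $ev_1=f\circ q_H\circ P(p)$ by (T2). If this map is quotient, then the bijection $f$ is quotient and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition on $\pionex/H$ is necessary by Corollary \ref{necessity} and sufficient by Theorem \ref{existence}. Suppose $p_1$ and $p_2$ have the continuous path-covering property and both correspond to $H$. Lemma \ref{comparison} gives maps
\[E_1\xleftarrow{\ f_1\ }\tXh\xrightarrow{\ f_2\ }E_2\]
that form a simple weak equivalence with $p_3=p_H$. If both evaluation maps are quotient, then $f_2\circ f_1^{-1}$ is an equivalence, which proves (1).

For (2), a map $p:E\to X$ with the continuous path-covering property is onto, since paths lift and $X$ is path connected. Choose $e_0\in p^{-1}(x_0)$ and let $H$ be the corresponding subgroup. By the above, $p$ is weakly equivalent to $p_H$, whose evaluation map is quotient by Theorem \ref{existence}.
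\end{proof}

Forgetting basepoints in the usual way puts the classification in the form of a bijection.

\begin{corollary}\label{unbased}
Let $X$ be path connected and Hausdorff. For $p:E\to X$ with the continuous path-covering property, set $\mathcal{C}(p)=\{p_\#(\pi_1(E,e))\mid e\in p^{-1}(x_0)\}$. Then $\mathcal{C}$ induces a bijection from each of the following onto the set of conjugacy classes of subgroups $H\leq\pionex$ with $\pionex/H$ totally path disconnected:
\begin{enumerate}
\item the weak equivalence classes of such maps,
\item the equivalence classes of such maps for which $ev_1:P(E,e)\to E$ is quotient.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\gamma$ is a path in $E$ from $e_0\in p^{-1}(x_0)$ to $e\in p^{-1}(x_0)$, then
\[p_\#(\pi_1(E,e))=[p\circ\gamma]^{-1}\,p_\#(\pi_1(E,e_0))\,[p\circ\gamma].\]
For fixed $e_0$, every point of the fiber is reached by such a path, and every loop at $x_0$ lifts to one. So $\mathcal{C}(p)$ is exactly one conjugacy class. If $f:E'\to E$ is a weak homotopy equivalence and $p'=p\circ f$ also has the continuous path-covering property, then $p'_\#(\pi_1(E',e'))=p_\#(\pi_1(E,f(e')))$ for all $e'$ over $x_0$, so $\mathcal{C}(p')=\mathcal{C}(p)$. Thus $\mathcal{C}$ is well defined on classes in both cases. Maps with the same conjugacy class can be based so as to correspond to the same subgroup. Injectivity and surjectivity now follow from Theorem \ref{main}.
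\end{proof}

\begin{remark}
The last proof did not use bijectivity of $f$. Hence weak equivalence is unchanged if that requirement is omitted, as it is in \cite[Definition 6.1]{BM}. We have also recovered two further observations of \cite{BM}: one simple weak equivalence always suffices, and its two maps can be taken to induce topological isomorphisms on all homotopy groups.
\end{remark}

\section{A remark on fibrations}\label{sectionfibrations}

The original proof passes through the comparison with fibrations in \cite[Theorem 1.1]{BM}. We did not need that comparison, but it too follows quickly from Lemma \ref{criterion}.

\begin{proposition}
A Hurewicz fibration with totally path-disconnected fibers has the continuous path-covering property. A map with that property is a Serre fibration with totally path-disconnected fibers.
\end{proposition}

\begin{proof}
Let $p:(E,e_0)\to(X,x_0)$ be a Hurewicz fibration with totally path-disconnected fibers. Such a map has unique path lifting \cite[Theorem 2.2.5]{Spanier66}. Lift the homotopy $(\alpha,t)\mapsto\alpha(t)$ to a map $G:\pxxo\times I\to E$ with $G(\alpha,0)=e_0$. Then $\lambda(\alpha)=G(\alpha,1)$ satisfies (T1), and unique path lifting gives (T2).

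Now let $p$ have the continuous path-covering property. Its fibers are totally path disconnected by Lemma \ref{fibers}. Suppose $h:I^n\to E$ and $g:I^n\times I\to X$ satisfy $g(z,0)=p(h(z))$. Take a transport map $\lambda$ for the basepoint $h(\mathbf{0})$ and set
\[\wt g(z,t)=\lambda\bigl(s\mapsto g(sz,st)\bigr).\]
This is continuous by the exponential law and lifts $g$ by (T1). Applying (T2) to the path $s\mapsto h(sz)$ gives $\wt g(z,0)=h(z)$.
\end{proof}

\section{Diagrammatic Summary}\label{sectiondiagram}

For a map $p$ as in Lemma \ref{comparison}, the argument is recorded in the following commutative diagram.
\[\xymatrix@C=4pc@R=2.5pc{
P(E,e_0) \ar[r]^-{ev_1} \ar[d]_-{P(p)}^-{\cong} & E \ar[dr]^-{p} \\
\pxxo \ar[ur]^-{\lambda} \ar[r]_-{q_H} & \tXh \ar[u]_-{f} \ar[r]_-{p_H} & X
}\]
The list below indicates which parts of the original proof each step replaces. Several of those results have independent interest and say more than the classification requires.
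\begin{itemize}
\item Sending a path-homotopy into a fiber by $\lambda$ (Lemma \ref{fibers}) replaces the lifting of cones and cubes and the general lifting criterion \cite[3.9--3.13]{BM}.
\item Checking (T2) for $q_H$ (Lemma \ref{keylemma}), together with Lemma \ref{criterion}, replaces the retraction of path spaces and the quotient map between pullbacks \cite[6.7, 6.10]{BM}.
\item Using $\tXh$ as the middle term of every weak equivalence removes the directed arc-fans, the two-out-of-three property, and the retopologized spaces $c(E)$ \cite[3.5, 3.8, 6.4]{BM}.
\item Observing that $\Omega(f)$ is a homeomorphism (Lemma \ref{comparison}) removes the theorem on free path spaces, the Serre fibration property and its long exact sequence, and the embedding theorems for loop spaces and homotopy groups \cite[1.1, 3.15, 5.1, 5.2]{BM}.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BB} P.I.~Booth, R.~Brown, \textit{Spaces of partial maps, fibred mapping spaces and the compact-open topology}, General Topology Appl. {\bf 8} (1978) 181--195.

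\bibitem{Brsemi} J.~Brazas, \textit{Semicoverings: a generalization of covering space theory}, Homology Homotopy Appl. {\bf 14} (2012) 33--63.

\bibitem{Brazcat} J.~Brazas, \textit{Generalized covering space theories}, Theory Appl. Categ. {\bf 30} (2015) 1132--1162.

\bibitem{BM} J.~Brazas, A.~Mitra, \textit{On maps with continuous path lifting}, Fund. Math. {\bf 261} (2023) 201--234. Our numbering and our description of the proof follow arXiv:2006.03667 (June 2020).

\bibitem{FG} H.~Fischer, J.D.~Garcia, \textit{Fibrations, unique path lifting, and continuous monodromy}, arXiv:1902.00081.

\bibitem{Hatcher} A.~Hatcher, \textit{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Pav} P.~Pave\v{s}i\'{c}, \textit{Universal covering spaces, a footnote}, arXiv:2012.15264.

\bibitem{Spanier66} E.~Spanier, \textit{Algebraic Topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
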